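# The degree exponent of the weighted planar stochastic lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weighted planar stochastic lattice is the partition of a square produced by a random point quadtree. Simulations going back to 2010 indicate that the number of neighbours of a cell follows a power law with exponent 5.66. We prove that the empirical degree distribution converges almost surely and that its limit satisfies $p_k\sim c_0k^{-\gamma}$, with $\gamma=(3+\sqrt2+\sqrt3+\sqrt6)/2=4.2978\ldots$ The power law therefore holds, but the accepted exponent is not the asymptotic one. We follow a tagged cell on one side of a crack and the cell facing it on the other side. A change of clock decouples their history into four independent stick-breaking processes, and the exponent comes from a pole of their joint Mellin transform.

## 1 Introduction

This paper studies the adjacency graph of a random partition of the square into rectangles, called cells. Physicists know it as the weighted planar stochastic lattice, and computer scientists as the partition of a random point quadtree. It is built as follows.

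- At time $0$ the unit square is the only cell.
- Points fall according to a Poisson process of unit intensity in space and time. Each cell is thus hit at a rate equal to its area, at a uniform position.
- A cell that is hit is cut into four by the horizontal and vertical segments through the point.

After $n$ points there are $3n+1$ cells. Two cells are *neighbours* if they share a segment of positive length, and the *degree* of a cell is its number of neighbours. Hassan, Hassan and Pavel [9] observed numerically that the proportion of cells of degree $k$ stabilises and decays like $k^{-5.66}$. We know of no proof of the power law and no derivation of its exponent.

We settle both questions (see Theorem 5.1). The proportion of cells of degree $k$ converges almost surely to a number $p_k$, and for some $c_0\in(0,\infty)$,
$$p_k\ \underset{k\to\infty}{\sim}\ c_0\,k^{-\gamma},\qquad \gamma=\frac{3+\sqrt2+\sqrt3+\sqrt6}{2}=4.2978\ldots$$
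In particular the limiting degree has a finite third moment and an infinite fourth moment. The exponent 5.66 would make both finite.

Our starting point is the method of Bansaye, Raoul and Tomašević [1] for a network of growing and fusing branches. They use the independence of the regions separated by the network, follow one tagged rectangle, and rebuild its motion from independent one-dimensional stick-breaking processes run on their own clocks. Their statistics concern the size of a single rectangle. A degree depends on both sides of a crack, so we tag two rectangles that face each other. Our sticks are the parts by which these rectangles overhang a given interval, on the left and on the right.

The exponent arises as follows. The number of cuts along a crack grows like $t^{\sqrt2-1}$. Consider a piece of a crack that is $w$ times shorter than the crack, and let $h,h'$ be the heights of the cells lying over it on the two sides. The stick-breaking description shows that $\mathbb E h^p$ has order $w^{2/(1+p)-2}$. When $h\ll h'$, the thin cell stays uncut while the opposite side is cut many times. The moment governing this event is $\mathbb E[h^{1-p}h'^{\,p}]$, and it neither grows nor decays with $w$ when
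$$\frac1{2-p}+\frac1{1+p}=2 .$$
The positive root is $y=(1+\sqrt3)/2$, and $\gamma=1+y/(\sqrt2-1)$.

Section 2 reduces the problem to two independent lattices glued along a segment. Section 3 gives the spinal construction and a local limit theorem for the number of cuts facing the tagged cell. In Section 4 we sum over all scales and obtain the asymptotics of the first moment. Section 5 proves the almost sure convergence, and Section 6 lists some open questions.

**Literature and motivations from physics and computer science.** Krapivsky and Ben-Naim [10] studied this fragmentation of rectangles and computed the moments of the side lengths. The graph was proposed in [9] as a planar medium with scale-free coordination numbers, and it has since served as a substrate for percolation. The value 5.66 is still the reference in [12] and in the 2026 paper [11], where variants of the model are also measured numerically.

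Quadtrees were introduced by Finkel and Bentley [6]. The number of cells met by a line is well understood, through work of Flajolet, Gonnet, Puech and Robson [7], Curien and Joseph [4], and Broutin, Neininger and Sulzbach [3]. We use the result of [4] for a side of the square. Describing ancestors in a search tree by records is classical [5, 13]. That a power tail should come from the root of a moment equation is familiar from implicit renewal theory [8], although we use no theorem from it.

**Notation: constants and exponents.** The letters $C,c$ denote positive universal constants that may change from line to line. The variables $U,V,V_1,\ldots$ are independent and uniform on $(0,1)$. We set
$$\beta=\sqrt2-1,\qquad y=\frac{1+\sqrt3}2,\qquad \kappa=\frac1{\sqrt3},\qquad \tau=\frac y\beta=\gamma-1 .$$
We will use the relations
$$\frac1{2-y}=1+\kappa,\qquad \frac1{1+y}=1-\kappa,\qquad 1<y<2,\qquad \frac13<\kappa<\frac23 .$$

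## 2 Construction of the lattice and branching structure

In this section we express the degree distribution through the two sides of a single crack.

### 2.1 Arms and the edge process

A cell of area $A$ born at time $s$ has *mass* $A(t-s)$ at time $t$. Up to an affine map, its content is a copy of the lattice at a time equal to its mass. Disjoint cells evolve independently.

A point creates four *arms*, the segments joining it to the sides of the cell that it hits. Each arm is a full common side of two of the four children. Almost surely, each side of a cell lies either on the boundary of the square or in exactly one arm.

Fix a side of a rectangle and call it the *base*. The cells touching the base form the *edge process*. In this process, a cell with base $J$ and height $h$ is cut at rate $|J|h$. It is then replaced by two cells of common height $hV$, whose bases come from a uniform cut of $J$. Let $Y(t)$ be the number of cuts on the base of the unit square at time $t$.

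**Proposition 2.1.** *i) $t^{-\beta}Y(t)$ converges in $L^2$ to an almost surely positive variable $W$, and $\mathbb EY(t)\le Ct^\beta$ for all $t$.*

*ii) For $q\in[1,4]$, $i\ge4$ and $t>0$, we have $\mathbb P(Y(t)\ge i)\le C(t\,i^{-1/\beta})^q$.*

*Proof.* The $L^2$ convergence is proved in [4, Section 3.2], where it is also shown that $\mathbb EW>0$ and
$$W\overset d=(UV)^\beta W_1+((1-U)V)^\beta W_2$$
with independent copies $W_1,W_2$ of $W$. Hence $\mathbb P(W=0)$ equals its square, and so vanishes. Together with $\mathbb EY(t)\le t$, this gives i).

We show by induction on $n$ that $f_n(t)=\mathbb EY(t)^n\le C_n(1+t)^{\beta n}$. The variable $Y(t)$ is stochastically smaller than $1+Y_1(tUV)+Y_2(t(1-U)V)$, with independent copies $Y_1,Y_2$ of $Y$. For $n\geq2$, the induction hypothesis therefore gives
$$f_n(t)\le2\,\mathbb Ef_n(tUV)+C_n'(1+t)^{\beta n}.$$
The function $f_n$ is locally bounded, and
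$$2\,\mathbb E(1+tUV)^{\beta n}/(1+t)^{\beta n}\longrightarrow2/(1+\beta n)^2<1 .$$
So $f_n(t)/(1+t)^{\beta n}$ is bounded. Markov's inequality now proves ii) for $t\ge1$. For $t<1$, compare $Y(t)$ with a Poisson variable of mean $t$. ∎

### 2.2 The mass of a cell that has been cut

Let $A_s$ be the area at time $s$ of the cell containing an independent uniform point. The areas form a conservative self-similar fragmentation of index $1$, with a finite non-lattice dislocation measure. By [2, Theorem 1.3], $sA_s$ converges in law to a variable $\xi$ with values in $(0,\infty)$. Since $4\,\mathbb E(UV)^2=4/9$, we also have $\frac d{ds}\mathbb EA_s=-\frac59\mathbb EA_s^2\le-\frac59(\mathbb EA_s)^2$. Therefore
$$\mathbb E[sA_s]\le 9/5,\qquad \mathbb E\xi\le9/5. \tag{2.1}$$
Put $\rho(m)=\mathbb E[\xi/(\xi+m)^2]$.

**Lemma 2.2.** *Let $\chi\geq 0$ be continuous with $\chi(m)=O((1+m)^\beta)$. For a point fallen at time $s<t$ in a cell of area $A$, write $m_0=A(t-s)$. Then, summing over these points,*
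$$\frac1t\,\mathbb E\sum\chi(m_0)\ \underset{t\to\infty}\longrightarrow\ \int_0^\infty\chi(m)\rho(m)\,dm .$$

*Proof.* The left side equals $\int_0^1\mathbb E\chi\big(utA_{ut}(1-u)/u\big)\,du$. By (2.1), the integrand is bounded in $L^2(du\otimes\mathbb P)$, because $2\beta<1$. The limit is thus $\mathbb E\chi(\xi(1-U)/U)$, and $\xi(1-U)/U$ has density $\rho$. ∎

The two children along a given arm have masses $m_0UV$ and $m_0U(1-V)$. When $m_0$ has density $\rho$, this pair has density $(m,m')\mapsto f(m+m')$, where
$$f(m)=\frac1m\int_m^\infty\frac{\rho(x)}x\,dx=\frac{\varphi(m)}{m^3},\qquad \varphi(m)=\int_1^\infty(mx)^2\rho(mx)\,\frac{dx}{x^3}.$$
Since $x^2\rho(x)$ increases to $\mathbb E\xi$, the function $\varphi$ increases to $\varphi_\infty=\mathbb E\xi/2\in(0,\infty)$.

### 2.3 Degrees seen from an arm

A cell is *interior* if it does not touch the boundary of the square. Let $\mathcal N_k(t)$ be the number of interior cells of degree $k$ at time $t$.

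Take two independent lattices $R,R'$, at times $m,m'$, and glue them along their bases. For a cell $K$ of $R$ touching the base, let $N_K$ be its number of neighbours in $R'$ and $D_K$ its number of neighbours in $R$. Call $K$ *extreme* if it contains an end of the base of $R$, and *central* otherwise. For $\theta\in[1/4,1)$, set
$$M_k(\theta)=\iint f(m+m')\,\mathbb E\sum_{K\text{ central}}\mathbf 1_{\{N_K+D_K=k,\ N_K\ge\theta k\}}\,dm\,dm',$$
$$M_k^\partial=\iint f(m+m')\,\mathbb E\sum_{K\text{ extreme}}\ \sup_{j\ge k/4}\mathbb P(N_K=j\mid R)\,dm\,dm' .$$

**Proposition 2.3.** *The limits $p_k=\lim_{t\to\infty}\mathbb E\mathcal N_k(t)/(3t)$ exist and sum to $1$. Moreover*
$$8M_k(2/3)\le3p_k\le8M_k(1/4)+8M_k^\partial .$$

*Proof.* Assign each interior cell $K$ to the last of its ancestors whose interior contains the closed rectangle $K$. The degree of $K$ is determined by the content of this ancestor, and $K$ touches the boundary of one of its four children.

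Let $\chi_k(m_0)$ be the mean number of cells of degree $k$ assigned to a given ancestor. Proposition 2.1 gives $\sum_k\chi_k(m_0)\le C(1+m_0)^\beta$. These functions are Poisson mixtures, hence continuous. Apply Lemma 2.2 to each $\chi_k$ and to $\sum_k\chi_k$. The mean number of interior cells is $3t+O(t^\beta)$ for large $t$, so the first claim follows.

Each point creates eight ordered pairs $(R,R')$ of children sharing an arm. A central cell is interior, and all its neighbours lie in $R\cup R'$. A cell of degree $k$ has at most one side with $2k/3$ neighbours or more, and at least one side with $k/4$ neighbours or more.

For an extreme cell $K$, the neighbours across its other three sides do not depend on the content of $R'$. Given everything outside $R'$, the probability that $K$ has degree $k$ and $N_K\ge k/4$ is thus at most $\sup_{j\ge k/4}\mathbb P(N_K=j\mid R)$.

The expectations defining $M_k(\theta)$ and $M^\partial_k$ are continuous in $(m,m')$ and bounded by $1+\mathbb EY(m)$. Summing over the arms and applying Lemma 2.2 gives both inequalities. ∎

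## 3 Spinal construction along an arm

We now describe a tagged cell of $R$ and the cells of $R'$ that face it. A change of clock removes the heights from the cutting rates, and the two ends of a cell then move independently.

### 3.1 A change of clock and stick-breaking processes

Consider a rectangle of height $1$ whose base is an interval $J$. Let $\Pi$ be a unit Poisson process on $J\times(0,\infty)$, with independent uniform marks. We call its second coordinate the *auxiliary time*.

A point $(x',u')$ of $\Pi$ is *seen from* $x$ if no point with a smaller auxiliary time lies strictly between $x'$ and $x$. Let $h(x,u)$ be the product of the marks of the points seen from $x$ up to auxiliary time $u$. The edge process is obtained by letting each point $(x,u)$ cut the base at the real time
$$\int_0^u\frac{dv}{h(x,v)} . \tag{3.1}$$
Indeed, an interval $J'$ waits an exponential auxiliary time of rate $|J'|$ for its first point, and (3.1) divides this wait by the height of the cell.

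Take $J=[-\ell,1+r]$, and write
$$I=[0,1],\qquad w=1+\ell+r .$$
While no point has fallen in $I$, the cell above $I$ overhangs it by one stick on each side. In auxiliary time these two sticks are independent, and a stick of length $x$ breaks at rate $x$ at a uniform position.

Fix an auxiliary time $s$. The points to the left of $I$ that have appeared before $s$, ordered by their distance to $I$, form a Poisson process of rate $s$. We extend it to the half-line, and denote by $n(\cdot)$ its counting function and by $a$ its first point. The left stick has length $a\wedge\ell$.

The $i$-th point is seen from $I$ when its time is the smallest among the first $i$. By the record theorem [13], the indicators $B_i$ of these events are independent, have means $1/i$, and are independent of $n(\cdot)$. The left stick therefore contributes to the height the factor $X(n(\ell))$, where $X(n)=\prod_{i\le n}V_i^{B_i}$. For $\operatorname{Re}p>-1$,
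$$\mathbb EX(n)^p=\Phi_n\Big(\frac1{1+p}\Big),\qquad \Phi_n(z)=\prod_{i=1}^n\Big(1+\frac{z-1}i\Big)=\frac{\Gamma(n+z)}{\Gamma(z)\,n!}. \tag{3.2}$$
Uniformly for $z$ in bounded subsets of $\{\operatorname{Re}z\ge0\}$ and $n\geq1$,
$$\Phi_n(z)=n^{z-1}\big(1/\Gamma(z)+O(1/n)\big). \tag{3.3}$$
For fixed $z>0$, $\Phi_n(z)$ lies between two positive multiples of $(1+n)^{z-1}$. Below, $X_1,\ldots,X_4$ are independent copies of the sequence $X(\cdot)$.

### 3.2 The tagged cell

The *lineage* of a cell is the list of its ancestors together with their birth times. Given the lineage, the siblings of these ancestors evolve as independent lattices. In particular, the lineage and the current time determine the conditional law of $D_K$.

Fix $\ell,r,s_1,s_2\geq0$ and $\alpha>0$, and put $\sigma=\alpha+s_1\vee s_2$. We build a lineage above $[-\ell,1+r]$ as follows.

- Use Poisson points outside $I$, and no point inside $I$ up to auxiliary time $\sigma$.
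- If $\ell>0$, add the point $(0,s_1)$ with mark $V_1$. If $r>0$, add the point $(1,s_2)$ with mark $V_2$. A missing mark is set equal to $1$.

Let $K$ be the cell with base $I$, and let $h(u)$ be the height above $I$ at auxiliary time $u$. Set $h=h(\sigma)$ and $T=\int_0^\sigma du/h(u)$. Then
$$h=V_1V_2\,X_1(n_1(\ell))\,X_2(n_2(r)),\qquad T\ge\alpha/h, \tag{3.4}$$
where $n_1,n_2$ are independent Poisson processes of rates $s_1,s_2$.

**Proposition 3.1.** *Let $\pi(d\ell,ds)=\delta_{(0,0)}+d\ell\,ds$ on $[0,\infty)^2$. Let $F\geq 0$ be a function of the mass $m$ of $R$ and of the lineage of a cell $K$ touching its base, viewed up to affine maps. Then*
$$\int_0^\infty\mathbb E\sum_KF(m,K)\,dm=\int\pi(d\ell,ds_1)\,\pi(dr,ds_2)\int_0^\infty e^{-\sigma}\,\mathbb E\big[h^{-1}F(wT,K)\big]\,d\alpha .$$
*Central cells correspond to $\ell,r>0$.*

*Proof.* Use (3.1) with $J=[0,1]$. A cell is alive while its base is a gap between the points with auxiliary time at most $\sigma_0$. During this period, $dm=d\sigma_0/h$.

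By Mecke's formula, the central gaps $(x_1,x_2)$ whose ends appeared at times $u_1,u_2<\sigma_0$ have intensity $e^{-\sigma_0(x_2-x_1)}dx_1dx_2du_1du_2$. The other points remain Poisson outside the gap.

Dilate space by $w=1/(x_2-x_1)$ and divide all times by $w$. Then $m=wT$, and
$$dx_1dx_2=w^{-3}d\ell\,dr,\qquad du_1du_2d\sigma_0=w^3ds_1ds_2d\sigma .$$
For a gap containing exactly one end of $J$, the corresponding factors are $w^{-2}$ and $w^2$. If the gap is $J$ itself, then $w=1$. ∎

### 3.3 The cuts facing the tagged cell

After the same dilation, $R'$ has base $[-\ell,1+r]$ and height $1$, and it is observed at real time $m'/w$. Its first point in $I$ appears at a standard exponential auxiliary time $s$.

Given $s$, let $n_3,n_4$ be the Poisson processes of rate $s$ describing its two sticks, with first points $a,b$. The cell cut by the first point in $I$ has base $[-(a\wedge\ell),1+b\wedge r]$. Its height $h'$ and the real time $T'$ of the cut satisfy
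$$h'=X_3(n_3(\ell))\,X_4(n_4(r)),\qquad T'\le s/h' . \tag{3.5}$$

For $a,b\ge0$, start an edge process from two cells of height $1$, with bases $[-a,U]$ and $[U,1+b]$. Let $Z(t)$ count its cuts in $I$ during $(0,t]$. With $V$ independent of $Z$, define
$$\psi_j(t;a,b)=\mathbb P(2+Z(Vt)=j)\quad(t>0),\qquad \psi_j(t;a,b)=0\quad(t<0).$$
For $j\ge2$, given the data above, $N_K=j$ has probability
$$\psi_j\big(h'(m'/w-T');\,a\wedge\ell,\,b\wedge r\big). \tag{3.6}$$
We write $\omega(x)=\min(x,x^2)$.

**Proposition 3.2.** *i) For $j\ge20$, $t>0$ and $a,b\ge0$,*
$$\psi_j(t;a,b)\le\frac Cj\,\omega(tj^{-1/\beta})\,(1+a\wedge b)^{-1/3}.$$
*ii) As $j\to\infty$, $\ j^{1+\tau}\int_0^\infty t^{-1-y}\psi_j(t;a,b)\,dt$ converges to a limit $\Psi(a,b)\in(0,\infty)$.*

The factor $(1+a\wedge b)^{-1/3}$ expresses that a long cell loses height before it cuts $I$ again. It will provide an integrability that we need in Section 4.

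We prepare the proof with a lemma. Let $S_i$ be the time of the $i$-th jump of $Z$. The *effective area* of a cell is its height times the length of the part of its base lying in $I$. The jump rate $\lambda(t)$ of $Z$ is the total effective area, and it is nonincreasing in $t$.

**Lemma 3.3.** *i) For $q\in\{1,2,4\}$ and $i\ge18$,*
$$\mathbb P(S_i\le t)\le C(t\,i^{-1/\beta})^q(1+a\wedge b)^{-q/(1+q)}.$$

*ii) There is $c>0$ with the following property. Let $\mathcal B_i$ be the event that $S_i\le t$ and that, at time $S_i$, the cells with base inside $I$ have total area less than $ci/t$. Then $\mathbb P(\mathcal B_i)\le Ce^{-ci}$, uniformly in $a,b,t$.*

*iii) There is a variable $\nu$ with values in $(0,\infty)$ such that*
$$\Big(\frac{S_i}{i^{1/\beta}},\ \frac{i(S_{i+1}-S_i)}{S_i}\Big)\ \overset d\longrightarrow\ \Big(\nu^{-1/\beta},\ \frac{\mathcal E}\beta\Big),$$
*where $\mathcal E$ is standard exponential and independent of $\nu$.*

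*Proof.* i) Consider the left cell, and let $s'$ be the first auxiliary time of a point in $(0,U)$. The number $n_*$ of points in $(-a,0)$ before $s'$ is geometric given $U$, with
$$\mathbb P(n_*=n\mid U)\le\frac U{U+a}\le\frac1{1+a}.$$
By (3.2), the height $H$ just before $s'$ satisfies
$$\mathbb EH^q\le C\,\mathbb E(1+n_*)^{-q/(1+q)}\le C(1+a)^{-q/(1+q)} .$$
Now replace by $1$ the mark of the point at time $s'$ and the marks of all later points outside $I$. This increases the heights, so by (3.1) it makes every cut in $I$ occur earlier.

The same applies to the right cell. Hence $Z(t)$ is stochastically at most $2+\sum_{n=1}^4Y_n(H_nt)$. Here each $Y_n$ is a copy of $Y$ independent of $H_n$, and $H_n$ is the variable $H$ of the left or the right cell. A union bound and Proposition 2.1 ii) give the claim.

ii) Fix $\varepsilon>0$. Call a cut in $I$ *poor* in either of two cases:

- the cell being cut has effective area less than $\varepsilon/t$;
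- one of the two new cells receives less than a fraction $\varepsilon$ of that effective area.

Before $S_i$, at most $i+1$ cells have positive effective area. The number of cuts of the first kind up to time $t\wedge S_i$ is thus dominated by a Poisson variable of mean $(i+1)\varepsilon$. Among the first $i$ cuts, the number of the second kind is binomial, with parameter $\mathbb P(V\min(U,1-U)<\varepsilon)$. For a small fixed $\varepsilon$, the probability that $S_i\le t$ and more than $i/4$ of these cuts are poor is therefore at most $Ce^{-ci}$.

At time $S_i$ there are $i$ cells lying between consecutive cut points of $I$, counting $U$ as a cut point. Each was created by one of the first $i$ cuts, and each cut creates two cells. If at most $i/4$ cuts are poor, then at least $i/2$ of these cells have area at least $\varepsilon^2/t$. This proves ii).

iii) Follow the two lineages of cells whose bases contain $0$ or $1$. Each of their cuts in $I$ detaches a cell with base inside $I$. Let $A_n$ and $t_n$ be the areas and birth times of the detached cells. Then
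$$Z(t)=\sum_{n:\,t_n\le t}\big(1+Y_n(A_n(t-t_n))\big),$$
where the $Y_n$ are independent copies of $Y$, independent of the family $(A_n,t_n)$.

The $n$-th cell detached from one lineage has area at most a product of $n$ marks, so $\mathbb E\sum_n A_n^\beta<\infty$. Real time is at least auxiliary time, so the record theorem gives $\mathbb E\#\{n:t_n\le t\}=O(\log t)$. Proposition 2.1 i) and dominated convergence now yield
$$t^{-\beta}Z(t)\longrightarrow\nu:=\sum_nA_n^\beta W_n\in(0,\infty)\qquad\text{in }L^1 .$$
Consequently $S_i/i^{1/\beta}\to\nu^{-1/\beta}$ in probability.

The martingale $Z(t)-\int_0^t\lambda$ has variance $O(t^\beta)$, so $t^{-\beta}\int_0^t\lambda\to\nu$ in probability. Since $\lambda$ is monotone, $t^{1-\beta}\lambda(xt)\to\beta\nu x^{\beta-1}$ in probability, uniformly for $x$ in compact subsets of $(0,\infty)$. It follows that $S_i\lambda(\cdot)/i\to\beta$ in probability, uniformly on $[S_i,S_{i+1}]$.

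Finally, $\int_{S_i}^{S_{i+1}}\lambda$ is standard exponential and independent of the past up to $S_i$. This proves iii). ∎

*Proof of Proposition 3.2.* Put $i=j-2$, and let $O_i$ be the time spent by $Z$ at level $i$ before $t$. Integrating over $V$ gives $\psi_j(t;a,b)=\mathbb EO_i/t$.

The variable $O_i$ vanishes unless $S_i\le t$. The event $\{S_i\le t\}\setminus\mathcal B_i$ is determined at time $S_i$. On it, $O_i$ is conditionally dominated by an exponential variable of mean $t/(ci)$, because the cells with base inside $I$ do not change until $S_{i+1}$. Using also $\mathcal B_i\subset\{S_i\le t\}$, we get
$$\psi_j\le\frac Ci\,\mathbb P(S_i\le t)+Ce^{-ci/2}\,\mathbb P(S_i\le t)^{1/2},\qquad \mathbb E(iO_i/t)^2\le C .$$
Apply Lemma 3.3 i) with $q=1,2$ in the first term and with $q=2,4$ in the second. This proves i).

Now take $t=xj^{1/\beta}$, where $x$ is not an atom of $\nu^{-1/\beta}$. Lemma 3.3 iii) and the second moment bound give
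$$j\,\psi_j(xj^{1/\beta};a,b)\longrightarrow\frac1{\beta x}\,\mathbb E\big[\nu^{-1/\beta};\ \nu^{-1/\beta}<x\big].$$
The function $x^{-1-y}\omega(x)$ is integrable because $1<y<2$. By i) and dominated convergence, ii) holds with $\Psi(a,b)=\mathbb E[\nu^\tau]/(\beta(1+y))$, and this limit is finite. ∎

## 4 First moment asymptotics

We first sum the four sticks over all large values of $\ell$ and $r$, which is the step that produces the exponent. We then combine this sum with Proposition 3.2.

Set $g(x)=x^{1+y}/(1+x)^3$. This function is bounded and vanishes at infinity. For positive numbers $X,X',T_*,t$,
$$\frac1{XX'\,(T_*/X+t/X')^3}=T_*^{\,y-2}\,t^{-1-y}\,X^{1-y}X'^{\,y}\,g\Big(\frac{tX}{T_*X'}\Big). \tag{4.1}$$

### 4.1 The contribution of large scales

Let $s_1,\ldots,s_4>0$ and $L\ge1$. Let $n_1,\ldots,n_4$ be deterministic integer-valued functions such that
$$s_iL\ge8,\qquad|n_i(x)-s_ix|\le(s_ix)^{2/3}\quad\text{for }x\ge L. \tag{4.2}$$
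Write $X=X_1(n_1(\ell))X_2(n_2(r))$ and $X'=X_3(n_3(\ell))X_4(n_4(r))$, and define
$$G(v)=\iint_{\ell,r>L}\mathbb E\big[X^{1-y}X'^{\,y}g(vX/X')\big]\,\frac{d\ell\,dr}{w^2}.$$

**Proposition 4.1.** *There is a universal $c_*>0$ such that, for every $\varepsilon>0$,*
$$\sup_{v>0}G(v)\le C_\varepsilon\Big(\frac{s_1s_2}{s_3s_4}\Big)^\kappa\prod_{i=1}^4(s_iL)^\varepsilon,\qquad\lim_{v\to\infty}G(v)=c_*\Big(\frac{s_1s_2}{s_3s_4}\Big)^\kappa .$$

*Proof.* For complex $p$, put
$$z=\frac1{2-p},\qquad z'=\frac1{1+p},\qquad\zeta(p)=z+z'=\frac3{(2-p)(1+p)} .$$
We work in the strip $|\operatorname{Re}p-y|\le\eta$, with $\eta$ small. There $z$ and $z'$ are bounded, and their real parts are positive and at most their values at $\operatorname{Re}p$. We may thus assume $\operatorname{Re}\zeta\le2+1/12$. The only solution of $\zeta(p)=2$ in the strip is $p=y$, and $\zeta'(y)=4\kappa>0$.

With $B$ the Beta function, Mellin inversion gives
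$$g(x)=\frac1{2\pi i}\int_{\operatorname{Re}p=y-\eta}B(1+p,2-p)\,x^{y-p}\,dp .$$
Hence
$$G(v)=\frac1{2\pi i}\int_{\operatorname{Re}p=y-\eta}B(1+p,2-p)\,v^{y-p}\mathcal J(p)\,dp,\qquad \mathcal J(p)=\iint_{\ell,r>L}\mathbb EX^{1-p}\,\mathbb EX'^{\,p}\,\frac{d\ell\,dr}{w^2}.$$
Fubini's theorem applies because $B$ decays exponentially along vertical lines and because $\zeta(y-\eta)<2$, as the next estimate shows.

Put $P(p)=(s_1s_2L^2)^{z-1}(s_3s_4L^2)^{z'-1}$, and substitute $(L\ell,Lr)$ for $(\ell,r)$. By (3.2), (3.3) and (4.2),
$$\mathcal J(p)=P(p)\iint_{\ell,r>1}\frac{(\ell r)^{\zeta-2}}{(\ell+r)^2}\Big(\frac1{\Gamma(z)^2\Gamma(z')^2}+O\big((\ell\wedge r)^{-1/3}\big)\Big)\,d\ell\,dr,$$
where the error is uniform and analytic in $p$. Its integral converges absolutely when $\operatorname{Re}\zeta<2+1/6$, so it is analytic and bounded in the whole strip. For the main term, symmetry and the substitution $r=\ell x$ give
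$$\iint_{\ell,r>1}\frac{(\ell r)^{\zeta-2}}{(\ell+r)^2}\,d\ell\,dr=\frac1{2-\zeta}\int_1^\infty\frac{x^{\zeta-2}}{(1+x)^2}\,dx .$$
Thus $\mathcal J$ extends meromorphically to the strip, with a single simple pole at $y$. Away from this pole, $|\mathcal J(p)|\le C_\eta|P(p)|$.

Since $s_iL\ge1$, for $\eta$ small enough we have
$$|P(p)|\le P(\operatorname{Re}p)\le P(y)\prod_i(s_iL)^\varepsilon,\qquad P(y)=\Big(\frac{s_1s_2}{s_3s_4}\Big)^\kappa .$$
For $v\le1$, the bound on $G$ follows directly from the integral. For $v\ge1$, move the line to $\operatorname{Re}p=y+\eta$. The pole contributes $c_*P(y)$, with
$$c_*=\frac{B(1+y,2-y)}{8\kappa\,\Gamma(1+\kappa)^2\,\Gamma(1-\kappa)^2}.$$
The new line contributes at most $C_\eta v^{-\eta}P(y)\prod_i(s_iL)^\varepsilon$. ∎

### 4.2 Cells of large degree

**Proposition 4.2.** *There is $c_1\in(0,\infty)$ such that, for every $\theta\in[1/4,1)$,*
$$k^{1+\tau}M_k(\theta)\to c_1,\qquad k^{1+\tau}M_k^\partial\to0 .$$

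*Proof.* Let $k\geq80$ and write $D=D_K$. Apply Proposition 3.1 and (3.6), and change variables from $m'$ to $t=h'(m'/w-T')$. Then $m+m'=w\Theta$, with $\Theta=T+T'+t/h'$. We obtain $M_k(\theta)=\int \mathcal I_k\,d\mu$, where
$$d\mu=e^{-\alpha-s_1\vee s_2-s}\,d\alpha\,ds_1\,ds_2\,ds,$$
$$\mathcal I_k=\iint_{\ell,r>0}\mathbb E\Big[\mathbf 1_{\{k-D\ge\theta k\}}\int_0^\infty\frac{\varphi(w\Theta)}{hh'\Theta^3}\,\psi_{k-D}(t;a\wedge\ell,b\wedge r)\,dt\Big]\frac{d\ell\,dr}{w^2}. \tag{4.3}$$
The quantity $M_k^\partial$ is bounded by the analogous terms in which $(\ell,s_1)$ or $(r,s_2)$, or both, equal $(0,0)$. In those terms the indicator is dropped and $\psi_{k-D}$ is replaced by $\sup_{j\ge k/4}\psi_j$.

**First step: domination.** Use $\Theta\ge\alpha/h+t/h'$, identity (4.1) and Proposition 3.2 i), and put $t=xk^{1/\beta}$. After multiplication by $k^{1+\tau}$, the expectation in (4.3) is at most
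$$C\alpha^{y-2}\int_0^\infty x^{-1-y}\omega(x)\;\mathbb E\Big[\frac{h^{1-y}h'^{\,y}}{(1+a\wedge\ell\wedge b\wedge r)^{1/3}}\;g\Big(\frac{xk^{1/\beta}h}{\alpha h'}\Big)\Big]dx . \tag{4.4}$$
The same bound holds for the terms of $M_k^\partial$.

Set $s_3=s_4=s$, and write $n_i(x)=n_i^0(s_ix)$ with unit Poisson processes $n_i^0$. There is a variable $\Xi\ge8$, with all moments finite, such that $|n_i^0(x)-x|\le x^{2/3}$ for all $x\ge\Xi$ and all $i$. When the $s_i$ are positive, (4.2) holds with
$$L=1\vee\frac{\Xi}{\min_is_i}.$$

Let $\Upsilon=1+1/(s(a\wedge b))$. Since $s(a\wedge b)$ is exponential of rate $2$, the moment $\mathbb E\Upsilon^{2/3}$ is a finite universal constant. The function $q(x)=(1+x)/(1+sx)$ satisfies
$$q(x)\le1+\frac1s,\qquad\frac{1+1/s}{1+a\wedge b}\le\Upsilon,\qquad\frac{q(x)}{1+a\wedge b\wedge x}\le\Upsilon . \tag{4.5}$$
Put
$$\Lambda=(1+s_1)^\kappa(1+s_2)^\kappa(1+1/s)^{2\kappa-1/3}\,\Upsilon^{1/3}.$$
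We condition on the processes $n_i$ and split the range of $(\ell,r)$ in two.

*The region $\ell,r>L$.* Here $a,b\le L$. By (3.4) and (3.5), $h=V_1V_2X$ and $h'=X'$, and $\mathbb E(V_1V_2)^{1-y}<\infty$. Proposition 4.1 and (4.5) bound the integral over this region, against $w^{-2}d\ell\,dr$, of the conditional expectation in (4.4) by $C_\varepsilon\Lambda\prod_i(s_iL)^\varepsilon$.

*The region $\ell\wedge r\le L$.* The ratio $(1+n_i(x))/(1+s_ix)$ always lies between $1/(3\Xi)$ and $3\Xi$. So (3.2) gives
$$\mathbb E\big[h^{1-y}h'^{\,y}\mid n_1,\ldots,n_4\big]\le C\,\Xi^{4\kappa}\big[(1+s_1)(1+s_2)\,q(\ell)\,q(r)\big]^\kappa .$$
By (4.5), the conditional expectation in (4.4) is at most $C\Xi^{4\kappa}\Lambda$, even with $g$ replaced by $1$. The region has measure at most $C(1+\log L)$ for $w^{-2}d\ell\,dr$.

We now use $L\le\Xi\prod_i(1+1/s_i)$ and the Cauchy–Schwarz inequality. For every $\varepsilon>0$,
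$$\sup_{k\geq 80}k^{1+\tau}\mathcal I_k\le C_\varepsilon\,\alpha^{y-2}(1+s_1)^\kappa(1+s_2)^\kappa(1+1/s)^{2\kappa-1/3}\prod_i(s_i+1/s_i)^\varepsilon . \tag{4.6}$$
For small $\varepsilon$ this is $\mu$-integrable, since $y>1$ and $2\kappa-1/3<1$.

The bound $C\Xi^{4\kappa}\Lambda$ also holds when $\ell=0$ or $r=0$, and $\int_0^\infty w^{-2}dr\le1$. Since $g$ vanishes at infinity, dominated convergence in (4.4) gives $k^{1+\tau}M_k^\partial\to0$.

**Second step: the limit for fixed parameters.** By (4.6), it suffices to fix positive $\alpha,s_1,s_2,s$ and to show that $k^{1+\tau}\mathcal I_k$ has a positive limit independent of $\theta$.

Fix $0<\delta<s_1\wedge s_2$ and cut the lineage of $K$ at auxiliary time $\delta$. From now on, $n_1,n_2$ describe the two sticks of $R$ at that time. They have rate $\delta$, and we call their first points $a^\circ,b^\circ$. We redefine $\Xi$, $L$ and $G$ with the rates $(\delta,\delta,s,s)$. Now $X=h(\delta)$ and $X'=h'$. Put
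$$\hat h=\frac hX,\qquad\hat T=\int_\delta^\sigma\frac{X\,du}{h(u)} .$$
Then
$$\hat T\ge\alpha/\hat h\ge\alpha,\qquad\hat T\le XT\le\hat T+\delta . \tag{4.7}$$

The three sides of $K$ other than its base are created after time $\delta$. Hence $D$ is determined by the content of the ancestor alive at time $\delta$. Dividing heights by $X$ and multiplying real times by $X$ leaves all masses unchanged. So, given the $n_i$, the triple $(\hat h,\hat T,D)$ is independent of $(X,X')$, and its law depends on $(\ell,r)$ only through $(a^\circ\wedge\ell,b^\circ\wedge r)$. By (3.2) and Jensen's inequality,
$$\mathbb E[\hat h^{1-y}\mid n_1,\ldots,n_4]\le C(1+a^\circ s_1)^\kappa(1+b^\circ s_2)^\kappa . \tag{4.8}$$

As in the first step, the conditional mean of $X^{1-y}X'^{\,y}$ is at most $C\Xi^{4\kappa}(1+\delta/s)^{2\kappa}$. Together with (4.8), this shows that $h^{1-y}h'^{\,y}\mathbf 1_{\{\ell\wedge r\le L\}}$ is integrable for $\mathbb P\otimes w^{-2}d\ell\,dr$. By dominated convergence in (4.4), the region $\ell\wedge r\le L$ contributes $o(k^{-1-\tau})$ to $\mathcal I_k$.

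In the region $\ell,r>L$, the four sticks have lengths $a^\circ,b^\circ,a,b$, whatever the values of $\ell$ and $r$. We have $\Theta\ge\hat T/X+t/X'$ and $\varphi\le\varphi_\infty$. By (4.1), this region contributes at most
$$\varphi_\infty\,\mathbb E\Big[\hat h^{-1}\hat T^{\,y-2}\,\mathbf 1_{\{k-D\ge\theta k\}}\int_0^\infty t^{-1-y}\,\psi_{k-D}(t;a,b)\,G(t/\hat T)\,dt\Big]. \tag{4.9}$$

By Proposition 3.2, the measure $j^{1+\tau}t^{-1-y}\psi_j(t;a,b)\,dt$ has bounded total mass, which tends to $\Psi(a,b)$. Its mass on any bounded interval tends to $0$. By Proposition 4.1, $G$ is bounded and tends to $c_*(\delta/s)^{2\kappa}$. Moreover $D$ is finite, and $\hat h^{-1}\hat T^{\,y-2}\le\alpha^{y-2}\hat h^{1-y}$. The bound (4.8) and the bound on $\sup G$ allow dominated convergence. Hence $k^{1+\tau}$ times (4.9) tends to
$$\Lambda_\delta=\varphi_\infty\,c_*\,(\delta/s)^{2\kappa}\;\mathbb E\big[\hat h^{-1}\hat T^{\,y-2}\,\Psi(a,b)\big]\in(0,\infty).$$
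The limit is unchanged if the integral in (4.9) is restricted to $t\ge t_0$.

For a lower bound, take $t\ge t_0$. Then $w\Theta\ge t_0$, and (3.5) and (4.7) give
$$\Theta\le(1+\delta/\alpha)(1+s/t_0)\,(\hat T/X+t/X') .$$
Letting $k\to\infty$ and then $t_0\to\infty$, we obtain
$$(1+\delta/\alpha)^{-3}\Lambda_\delta\le\liminf_k k^{1+\tau}\mathcal I_k\le\limsup_k k^{1+\tau}\mathcal I_k\le\Lambda_\delta .$$
The two middle terms do not depend on $\delta$, and $\Lambda_\delta$ does not depend on $\theta$. Letting $\delta\to0$ shows that the limit exists, is positive, and is the same for all $\theta$. ∎

## 5 $L^2$ estimates and convergence

It remains to pass from means to the lattice itself. The cells touching the boundary turn out to be negligible, so the result also holds with the periodic boundary conditions used in [9].

**Theorem 5.1.** *There is a probability distribution $(p_k)$ such that, almost surely and for every $k$, the proportion of cells of degree $k$ after $n$ points converges to $p_k$ as $n\to\infty$. There is a constant $c_0\in(0,\infty)$ such that*
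$$p_k\ \underset{k\to\infty}\sim\ c_0\,k^{-\gamma},\qquad\gamma=\frac{3+\sqrt2+\sqrt3+\sqrt6}2 .$$

We first prove the convergence along a sparse sequence of times.

**Lemma 5.2.** *Along $t_i=i^8$, we have $\mathcal N_k(t_i)/t_i\to3p_k$ almost surely.*

*Proof.* Let $t\geq1$ and condition on the lattice at time $u=\sqrt t$. It has $n_u$ cells $R$, with $\mathbb En_u=1+3u$. Denote their areas by $A_R$ and their masses at time $t$ by $m_R=A_R(t-u)$. Write
$$\mathcal N_k(t)=\sum_R\mathcal N_k^R+\Delta,$$
where $\mathcal N_k^R$ counts the cells of degree $k$ lying in the interior of $R$.

The remainder $\Delta\geq0$ is at most the number of cells touching the boundary of some $R$. By Proposition 2.1 and Hölder's inequality,
$$\mathbb E\Delta\le C\,\mathbb E\big[n_u+t^\beta n_u^{1-\beta}\big]\le Ct^{(1+\beta)/2}.$$

The $\mathcal N_k^R$ are conditionally independent, with second moments at most $C(1+m_R^2)$. By (2.1), $\mathbb E\sum_RA_R^2\le C/u$. The conditional variance of their sum therefore has mean at most $Ct^{3/2}$.

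Finally, Proposition 2.3 gives $|\mathbb E\mathcal N_k(m)-3p_km|\le\varepsilon m+C_{k,\varepsilon}$ for all $m$. The conditional mean of the sum thus differs from $3p_k(t-u)$ by at most $\varepsilon t+C_{k,\varepsilon}n_u$.

The series $\sum_it_i^{-(1-\beta)/2}$ and $\sum_it_i^{-1/2}$ converge. Markov's inequality and the Borel–Cantelli lemma conclude the proof. ∎

*Proof of Theorem 5.1.* A new point removes one cell, adds four, and changes the degree of at most four others. It thus changes $\mathcal N_k$ by at most $9$. Almost surely, $o(t_i)$ points fall between $t_i$ and $t_{i+1}$, so Lemma 5.2 gives $\mathcal N_k(t)/t\to3p_k$.

The number of cells touching the boundary is nondecreasing and has mean $O(t^\beta)$. By the Borel–Cantelli lemma along $(t_i)$, it is almost surely $o(t)$. The total number of cells is equivalent to $3t$, which proves the first statement.

Propositions 2.3 and 4.2 give $k^{1+\tau}p_k\to8c_1/3$, and $1+\tau=\gamma$. ∎

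## 6 Discussion

The constant in Proposition 4.2 does not depend on $\theta$. A typical cell of large degree therefore has almost all its neighbours along one side.

Our proof gives neither a closed form for $c_0$ nor a rate of convergence in $k$, and we have run no simulations. We can only suggest why the measured exponent is too large. The other three sides add a few neighbours to the dominant one, which steepens the curve at moderate degrees. For instance, $(k-4)^{-\gamma}$ has logarithmic slope $\gamma k/(k-4)$ in absolute value, and this exceeds 5.66 for $5\le k\le16$.

Two questions remain open here. The first is whether the largest degree after $n$ points is $n^{1/\tau+o(1)}$, as the tail suggests. The second concerns the one-crack lattice of [12], for which the measured exponent is 4.13. A formal version of our computation replaces $1/(1+p)$ by $(1+p)/(1+2p)$ and $\beta$ by $1/2$, and predicts the exponent $2+\sqrt2$. We have not proved this, because cuts parallel to the base destroy the record structure used in Section 3.1.
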